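\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Sharp large deviations for descents and inverse descents]
{A short proof of the sharp large deviation principle for descents and inverse descents in a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercu, Bonnefont, Fredes and Richou proved that the numbers of descents and inverse descents of a uniform random permutation satisfy a joint sharp large deviation principle, in which an explicit constant factor measures their dependence. We give a short proof of their theorem. A finite difference identity separates the two statistics, so that the only asymptotic analysis required is the local limit theorem for a sum of independent real random variables. The four quadrants are handled together. The same argument gives the asymptotics of the point probabilities, and with them the joint large deviation principle.
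\end{abstract}

\maketitle

\section{Introduction}
\label{S-I}

For $n\geq 1$ and $\pi$ in the symmetric group $\cS_n$, write $D(\pi)$ for the number of descents of $\pi$, that is, of indices $r\in\{1,\ldots,n-1\}$ with $\pi(r)>\pi(r+1)$. Draw $\pi_n$ uniformly from $\cS_n$ and set
$$
D_n=D(\pi_n) \hspace{1cm}\text{and}\hspace{1cm} D'_n=D(\pi_n^{-1}).
$$
The common law of these two variables is well understood. Bryc, Minda and Sethuraman \cite{Bryc2009} obtained a large deviation principle (LDP) for $(D_n/n)$, with rate function
\begin{equation}
\label{DEFI}
I(x)=\sup_{t\in\dR}\bigl\{xt-L(t)\bigr\}
\hspace{1cm}\text{where}\hspace{1cm}
L(t)=\log\int_0^1 e^{tu}\,du .
\end{equation}
Bercu, Bonnefont and Richou \cite{Bercu2024} refined it into a sharp large deviation principle (SLDP). One of their proofs relies on the theorem of Tanny \cite{Tanny1973} that $D_n$ is distributed as the integer part of a sum of $n$ independent uniform variables.

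The generating function of the couple $(D_n,D'_n)$ goes back to Carlitz, Roselle and Scoville \cite{Carlitz1966}. Its asymptotic normality, with independent limiting components, is due to Vatutin \cite{Vatutin1996} and was proved again by Chatterjee and Diaconis \cite{Chatterjee2017}. More recently, Bercu, Bonnefont, Fredes and Richou \cite{BBFR} established an LDP for the couple with rate function
\begin{equation}
\label{DEFCI}
I(x,y)=I(x)+I(y),
\end{equation}
as well as an SLDP which shows that the joint tails differ from the product of the marginal tails by a constant factor. Their proof of the SLDP is the only one we know of. It expands the joint Laplace transform by means of Stirling numbers and polylogarithm series, continues the result analytically, and applies Fourier inversion in two variables. The double integral is then cut into four pieces, which are estimated with the help of two lemmas of \cite{Bercu2024}, and the computation is adapted to each quadrant.

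The purpose of this note is to give a simpler proof of both theorems. We keep the expansion in Stirling numbers, but we read it as an identity for $\dE[f(D_n)g(D'_n)]$, valid for arbitrary functions $f$ and $g$. Each of its terms is a product of two expectations involving the marginal law only. By Tanny's theorem and the exponential change of measure of Cram\'er and of Bahadur and Rao \cite{Bahadur1960}, their limits can be read off the classical local limit theorem. Dominated convergence then produces the dependence factor as an exponential series. No polylogarithm, analytic continuation or double Fourier integral appears. The classical facts used for the SLDP take a few lines each, and we prove all of them.

The note is arranged as follows. The identity is stated in Section \ref{S-FD} and the large deviation results in Section \ref{S-MR}. Section \ref{S-C} contains a brief conclusion. The proofs occupy Sections \ref{S-PLDP} and \ref{S-PFD}.

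\section{A finite difference approach}
\label{S-FD}

For $f:\dZ\to\dR$, let $\Delta f(d)=f(d+1)-f(d)$. For $0\leq k\leq n-1$, define the Stirling numbers $c_{n,k}$ and the weights $w_{n,k}$ by
\begin{equation}
\label{DEFW}
z(z+1)\cdots(z+n-1)=\sum_{k=0}^{n-1}c_{n,k}\,z^{n-k},
\hspace{1cm}
w_{n,k}=c_{n,k}\Bigl(\frac{(n-k)!}{n!}\Bigr)^2 .
\end{equation}

\begin{prop}
\label{P-FD}
For all $n\geq 1$ and all $f,g:\dZ\to\dR$,
\begin{equation}
\label{FD}
\dE\bigl[f(D_n)g(D'_n)\bigr]
=\sum_{k=0}^{n-1}w_{n,k}\,\dE\bigl[\Delta^kf(D_{n-k})\bigr]\,\dE\bigl[\Delta^kg(D_{n-k})\bigr].
\end{equation}
\end{prop}

\begin{proof}
See Section \ref{S-PFD}.
\end{proof}

\begin{rem}
For $f(d)=p^d$ and $g(d)=q^d$, identity \eqref{FD} is the formula of Gessel and Zhuang \cite{Gessel2024} for the two-sided Eulerian polynomials, to which it is equivalent by bilinearity. The same expansion underlies Lemma 6.1 of \cite{BBFR}. What we add is its use on general test functions, and in particular directly on indicator functions.
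\end{rem}

\section{Main results}
\label{S-MR}

Since $L$ is the cumulant generating function of the uniform law on $[0,1]$, its derivative is an increasing bijection from $\dR$ onto $]0,1[$, with $L'(0)=1/2$. For $x\in\,]0,1[$, define $t_x$ and $\sigma_x>0$ by $L'(t_x)=x$ and $\sigma_x^2=L''(t_x)$, so that $I(x)=xt_x-L(t_x)$. For $a\in\dZ$, put
$$
\gamma_n(x,a)=\frac{\exp(nL(t_x)-at_x)}{\sigma_x\sqrt{2\pi n}} .
$$
For $f:\dZ\to\dR$ and $t\in\dR$, we write
$$
\|f\|_t=\int_\dR |f(\lfloor u\rfloor)|\,e^{-tu}\,du
\hspace{1cm}\text{and}\hspace{1cm}
\widehat f(t)=\int_\dR f(\lfloor u\rfloor)\,e^{-tu}\,du,
$$
the latter when $\|f\|_t$ is finite. All our results follow from a single limit.

\begin{thm}
\label{T-MAIN}
Let $x,y\in\,]0,1[$, and let $(a_n)$ and $(b_n)$ be sequences of integers such that $a_n-nx$ and $b_n-ny$ are bounded. If $\|f\|_{t_x}$ and $\|g\|_{t_y}$ are finite, then
\begin{align}
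\label{MARG}
\lim_{n\to\infty}\frac{\dE[f(D_n-a_n)]}{\gamma_n(x,a_n)}&=\widehat f(t_x),\\
\label{JOINT}
\lim_{n\to\infty}\frac{\dE[f(D_n-a_n)g(D'_n-b_n)]}{\gamma_n(x,a_n)\gamma_n(y,b_n)}
&=\widehat f(t_x)\,\widehat g(t_y)\exp\Bigl(\frac{t_xt_y}{2}\Bigr).
\end{align}
\end{thm}

Indicator functions of half-lines give the SLDP, namely the four estimates of Theorem 4.2 in \cite{BBFR} together with its Corollary 4.1. Following that paper, set $\{x_n\}=nx-\lceil (n-1)x\rceil$. For $n\geq 2$, consider the events
$$
A_n^{+1}(x)=\Bigl\{\frac{D_n}{n-1}\geq x\Bigr\}
\hspace{1cm}\text{and}\hspace{1cm}
A_n^{-1}(x)=\Bigl\{\frac{D_n}{n-1}\leq 1-x\Bigr\},
$$
and let $B_n^{\pm1}(y)$ be the corresponding events for $D'_n$ and $y$.

\begin{thm}
\label{T-SLDP}
Let $x,y\in\,]1/2,1[$ and $\varepsilon,\eta\in\{-1,+1\}$. Then
\begin{equation}
\label{SLDP}
\dP\bigl(A_n^\varepsilon(x)\cap B_n^\eta(y)\bigr)
=\frac{\exp\bigl(-nI(x,y)+\{x_n\}t_x+\{y_n\}t_y+\frac{\varepsilon\eta}{2}t_xt_y\bigr)}
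{2\pi n\,\sigma_xt_x\sigma_yt_y}\bigl[1+o(1)\bigr].
\end{equation}
In addition,
\begin{equation}
\label{RATIO}
\lim_{n\to\infty}
\frac{\dP\bigl(A_n^\varepsilon(x)\cap B_n^\eta(y)\bigr)}{\dP\bigl(A_n^\varepsilon(x)\bigr)\,\dP\bigl(B_n^\eta(y)\bigr)}
=\exp\Bigl(\frac{\varepsilon\eta\, t_xt_y}{2}\Bigr).
\end{equation}
\end{thm}

If instead $f$ and $g$ are the indicator function of $\{0\}$, then $\widehat f(t)=\widehat g(t)=e^{L(-t)}$, and \eqref{JOINT} becomes a local estimate on the whole open square.

\begin{cor}
\label{C-LOCAL}
For $x$, $y$, $(a_n)$ and $(b_n)$ as in Theorem \ref{T-MAIN},
$$
\lim_{n\to\infty}\frac{\dP(D_n=a_n,\,D'_n=b_n)}{\gamma_n(x,a_n)\gamma_n(y,b_n)}
=\exp\Bigl(L(-t_x)+L(-t_y)+\frac{t_xt_y}{2}\Bigr).
$$
\end{cor}

Finally, we recover Theorem 4.1 of \cite{BBFR}.

\begin{thm}
\label{T-LDP}
The LDP holds for $(D_n/n,D'_n/n)$, with speed $n$ and good rate function \eqref{DEFCI}.
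\end{thm}

\section{Conclusion}
\label{S-C}

Identity \eqref{FD} explains the dependence factor found in \cite{BBFR}. Its term of index $0$ is what independence would give. In the large deviation regime, applying $\Delta$ multiplies a marginal expectation by $e^{t_x}-1$, while lowering $n$ by one divides it by $e^{L(t_x)}$. The net effect is a factor $t_x$. As the weights converge to $1/(2^kk!)$, the terms of \eqref{FD} add up to the series of $\exp(t_xt_y/2)$.

\section{Proofs of the large deviation results}
\label{S-PLDP}

\subsection{Three classical lemmas}

The first lemma also appears as Lemma 6.2 in \cite{BBFR}.

\begin{lem}
\label{L-W}
We have $0\leq w_{n,k}\leq 1/k!$, and $w_{n,k}\to 1/(2^kk!)$ as $n\to\infty$ for each fixed $k$.
\end{lem}

\begin{proof}
Let $P=n!/(n-k)!$. The number $c_{n,k}$ is the sum of the products $i_1\cdots i_k$ over $1\leq i_1<\cdots<i_k\leq n-1$. There are at most $P/k!$ such products and each is at most $P$, which gives the bound. For the limit, note that $P\sim n^k$ and that $c_{n,k}/n^{2k}$ is a Riemann sum for the integral of $u_1\cdots u_k$ over $0<u_1<\cdots<u_k<1$. This integral equals $1/(2^kk!)$.
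\end{proof}

Let $S_m=U_1+\cdots+U_m$, where the $U_r$ are independent and uniform on $[0,1]$. The next lemma is Tanny's theorem \cite{Tanny1973}, with the proof of Stanley \cite{Stanley1977}.

\begin{lem}
\label{L-TANNY}
For all $m\geq1$, $D_m$ has the same law as $\lfloor S_m\rfloor$.
\end{lem}

\begin{proof}
The fractional part $V_r$ of $S_r$ is uniform on $[0,1]$ given $U_1,\ldots,U_{r-1}$. So $V_1,\ldots,V_m$ are independent and uniform, and their relative order is a uniform permutation. Almost surely, $\lfloor S_1\rfloor=0$, and $\lfloor S_{r+1}\rfloor-\lfloor S_r\rfloor$ equals $1$ if $V_r>V_{r+1}$ and $0$ otherwise. Hence $\lfloor S_m\rfloor$ counts the descents of this permutation.
\end{proof}

Fix $x\in\,]0,1[$ and write $t=t_x$, $\sigma=\sigma_x$. A random variable $X$ with density $e^{tu-L(t)}$ on $[0,1]$ has mean $x$ and variance $\sigma^2$. Let $\rho_m$ be the density of the sum of $m$ independent copies of $X$, taken continuous for $m\geq 2$. Then $S_m$ has density $e^{mL(t)-tu}\rho_m(u)$. By Lemma \ref{L-TANNY}, for all $h:\dZ\to\dR$ and $a\in\dZ$,
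\begin{equation}
\label{TILT}
\dE\bigl[h(D_m-a)\bigr]=e^{mL(t)-at}\int_\dR h(\lfloor u\rfloor)\,e^{-tu}\rho_m(a+u)\,du .
\end{equation}
The last lemma is a special case of the local limit theorem for densities, see \cite[Section XV.5]{Feller1971}.

\begin{lem}
\label{L-LLT}
There is a constant $C$ such that $\sigma\sqrt{2\pi m}\,\rho_m\leq C$ for all $m\geq1$. Moreover, $\sigma\sqrt{2\pi m}\,\rho_m(mx+z_m)\to1$ for every bounded sequence $(z_m)$.
\end{lem}

\begin{proof}
As $\rho_1$ is bounded, we may assume that $m\geq2$. The characteristic function $\psi$ of $X-x$ satisfies $\psi(v)=1-\sigma^2v^2/2+o(v^2)$ near $0$. For $v\neq0$, we have $|\psi(v)|<1$ because $X$ has a density, and $|\psi(v)|\leq e^{-L(t)}(e^t+1)/|v|$ by direct integration. These three facts and the continuity of $\psi$ provide $c>0$ such that $|\psi(v)|^2\leq(1+cv^2)^{-1}$ on $\dR$. By Bernoulli's inequality, $|\psi(v/\sqrt m)|^m\leq(1+cv^2/2)^{-1}$. Both claims now follow from the inversion formula
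$$
\sqrt m\,\rho_m(mx+z)=\frac1{2\pi}\int_\dR\psi(v/\sqrt m)^m\,e^{-ivz/\sqrt m}\,dv,
$$
since the integrand is dominated, and tends to $e^{-\sigma^2v^2/2}$ when $z=z_m$.
\end{proof}

\subsection{Proof of Theorem \ref{T-MAIN}}

Keep the notation $t=t_x$, $\sigma=\sigma_x$. For $0\leq k\leq n-1$, set
$$
\alpha_{n,k}=\frac{\dE[\Delta^kf(D_{n-k}-a_n)]}{\gamma_n(x,a_n)} ,
$$
and define $\beta_{n,k}$ likewise from $g$, $y$ and $b_n$. By \eqref{TILT},
\begin{equation}
\label{ALPHA}
\alpha_{n,k}=e^{-kL(t)}\int_\dR\Delta^kf(\lfloor u\rfloor)\,e^{-tu}\,
\Bigl[\sigma\sqrt{2\pi n}\,\rho_{n-k}(a_n+u)\Bigr]\,du .
\end{equation}
According to Lemma \ref{L-LLT}, the bracket tends to $1$ for fixed $k$ and $u$, and it never exceeds $C\sqrt{n/(n-k)}\leq C\sqrt{k+1}\leq C2^k$. Next, replacing $f$ by $f(\cdot+1)$ multiplies both $\|f\|_t$ and $\widehat f(t)$ by $e^t$, whence
$$
\|\Delta^kf\|_t\leq(e^t+1)^k\|f\|_t
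\hspace{1cm}\text{and}\hspace{1cm}
\widehat{\Delta^kf}(t)=(e^t-1)^k\widehat f(t).
$$
Since $e^t-1=te^{L(t)}$, we deduce from \eqref{ALPHA}, using dominated convergence for the limit, that
\begin{equation}
\label{LIMALPHA}
|\alpha_{n,k}|\leq K^{k+1}
\hspace{1cm}\text{and}\hspace{1cm}
\lim_{n\to\infty}\alpha_{n,k}=t_x^k\,\widehat f(t_x),
\end{equation}
where $K$ depends on neither $n$ nor $k$. The case $k=0$ is \eqref{MARG}. After enlarging $K$, the same holds for $\beta_{n,k}$, with limit $t_y^k\,\widehat g(t_y)$.

By Proposition \ref{P-FD}, the ratio in \eqref{JOINT} equals $\sum_{k<n}w_{n,k}\alpha_{n,k}\beta_{n,k}$. Lemma \ref{L-W} and \eqref{LIMALPHA} bound the term of index $k$ by $K^{2k+2}/k!$, which is summable. We may therefore pass to the limit term by term, and we find
$$
\widehat f(t_x)\,\widehat g(t_y)\sum_{k=0}^\infty\frac{(t_xt_y)^k}{2^kk!}
=\widehat f(t_x)\,\widehat g(t_y)\exp\Bigl(\frac{t_xt_y}{2}\Bigr).
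$$
This is \eqref{JOINT}. \qed

\subsection{Proof of Theorem \ref{T-SLDP}}

Here $t_x>0$. Let $a_n=\lceil(n-1)x\rceil=nx-\{x_n\}$, so that
$$
A_n^{+1}(x)=\{D_n-a_n\geq0\}
\hspace{1cm}\text{and}\hspace{1cm}
A_n^{-1}(x)=\{D_n-(n-a_n)<0\}.
$$
For $\varepsilon=+1$, we use Theorem \ref{T-MAIN} with the point $x$, the sequence $(a_n)$ and the indicator function $f$ of the nonnegative integers. For $\varepsilon=-1$, we use it with the point $1-x$, the sequence $(n-a_n)$ and the indicator function $f$ of the negative integers. The relation $L(-t)=L(t)-t$ gives $t_{1-x}=-t_x$, $\sigma_{1-x}=\sigma_x$ and
$$
\gamma_n(1-x,n-a_n)=\gamma_n(x,a_n)=\frac{\exp(-nI(x)+\{x_n\}t_x)}{\sigma_x\sqrt{2\pi n}} .
$$
In both cases, the transform of $f$ is thus evaluated at $\varepsilon t_x$, where it equals $\int_0^\infty e^{-t_xu}du=1/t_x$. With the same choices for $y$ and $\eta$, \eqref{JOINT} is exactly \eqref{SLDP}. Dividing by the two marginal estimates \eqref{MARG} gives \eqref{RATIO}. \qed

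\subsection{Proof of Theorem \ref{T-LDP}}

Fix $t,s\in\dR$ and let $m_n=\dE[\exp(tD_n+sD'_n)]$. Lemma \ref{L-TANNY} gives $\dE[e^{tD_m}]\leq e^{|t|+mL(t)}$. Hence, for $f(d)=e^{td}$,
$$
\bigl|\dE[\Delta^kf(D_{n-k})]\bigr|=|e^t-1|^k\,\dE\bigl[e^{tD_{n-k}}\bigr]\leq|t|^ke^{|t|+nL(t)} .
$$
Proposition \ref{P-FD} and Lemma \ref{L-W} then yield
$$
m_n\leq e^{|t|+|s|+|ts|}\,e^{n(L(t)+L(s))} .
$$
Conversely, take $x=L'(t)$, $y=L'(s)$, $a_n=\lfloor nx\rfloor$ and $b_n=\lfloor ny\rfloor$. By Corollary \ref{C-LOCAL}, there is $c>0$ such that, for $n$ large,
$$
m_n\geq e^{ta_n+sb_n}\,\dP(D_n=a_n,\,D'_n=b_n)\geq\frac cn\,e^{n(L(t)+L(s))} .
$$
So $n^{-1}\log m_n$ converges to $L(t)+L(s)$. When such a limit is finite and differentiable on all of $\dR^2$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{Dembo1998} asserts the LDP, the good rate function being the Legendre transform of the limit. In our case, this transform is $I(x)+I(y)$. \qed

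\section{Proof of the finite difference identity}
\label{S-PFD}

For $i\geq1$ and $0\leq d\leq n-1$, let
$$
N_{n,i}(d)=\binom{n+i-1-d}{n}.
$$
This is the number of sequences $1\leq u_1\leq\cdots\leq u_n\leq i$ in which $d$ prescribed inequalities $u_r\leq u_{r+1}$ are strict. Indeed, subtracting from each $u_r$ the number of prescribed inequalities to its left leaves an arbitrary nondecreasing sequence with values in $\{1,\ldots,i-d\}$.

The following lemma consists of Worpitzky's identity and the formula of \cite{Carlitz1966}. We recall the standard sorting argument, for which see \cite{Garsia1979, Petersen2013}.

\begin{lem}
\label{L-COUNT}
For all $n,i,j\geq1$,
$$
\dE\bigl[N_{n,j}(D_n)\bigr]=\frac{j^n}{n!}
\hspace{0.8cm}\text{and}\hspace{0.8cm}
\dE\bigl[N_{n,i}(D_n)N_{n,j}(D'_n)\bigr]=\frac1{n!}\binom{ij+n-1}{n}.
$$
\end{lem}

\begin{proof}
To a word $v\in\{1,\ldots,j\}^n$, associate the permutation $\pi$ such that $\pi(r)$ is the rank of $v_r$, equal letters being ranked from left to right. Then $r$ is a descent of $\pi$ if and only if $v_r>v_{r+1}$. The words associated with a given $\pi$ are those for which $v_{\pi^{-1}(1)}\leq\cdots\leq v_{\pi^{-1}(n)}$, with a strict inequality at each descent of $\pi^{-1}$. There are $N_{n,j}(D(\pi^{-1}))$ of them, and summing over $\pi$ proves the first identity.

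The binomial coefficient in the second identity counts the multisets of $n$ points of $\{1,\ldots,i\}\times\{1,\ldots,j\}$. Listed in lexicographic order as $(u_1,v_1),\ldots,(u_n,v_n)$, such a multiset amounts to an arbitrary word $v$ together with a nondecreasing word $u$ such that $u_r<u_{r+1}$ whenever $v_r>v_{r+1}$. For each $v$ associated with $\pi$, there are $N_{n,i}(D(\pi))$ choices of $u$. It remains to sum over $v$ and $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-FD}]
Both sides of \eqref{FD} are bilinear in $(f,g)$ and involve only the values of $f$ and $g$ on $\{0,\ldots,n-1\}$. The functions $N_{n,1},\ldots,N_{n,n}$ form a basis of the functions on this set, because $N_{n,i}(i-1)=1$ and $N_{n,i}(d)=0$ for $d\geq i$. So it suffices to take $f=N_{n,i}$ and $g=N_{n,j}$. Pascal's rule gives $\Delta^kN_{n,i}=(-1)^kN_{n-k,i}$ on $\{0,\ldots,n-k-1\}$. By the first identity of Lemma \ref{L-COUNT} and by \eqref{DEFW}, the right-hand side of \eqref{FD} is therefore
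$$
\sum_{k=0}^{n-1}w_{n,k}\frac{(ij)^{n-k}}{((n-k)!)^2}
=\frac1{(n!)^2}\sum_{k=0}^{n-1}c_{n,k}(ij)^{n-k}
=\frac1{n!}\binom{ij+n-1}{n}.
$$
By the second identity of Lemma \ref{L-COUNT}, this is also the left-hand side.
\end{proof}

\end{document}
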